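\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Log}{Log}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\keywords{Interlacing, dissipative matrix, Ritz values, inverse field of values problem, Volterra operator}
\subjclass{Primary 15A29, Secondary 15A60, 47A20, 47B44}

\begin{document}

\title[Dissipative Matrices]{An Interlacing Theorem for Dissipative Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an $n\times n$ matrix whose imaginary part is positive semidefinite. We find the exact relation between the eigenvalues of $A$ and those of a $k\times k$ principal submatrix, for all $n$ and $k$. It contains Cauchy's interlacing theorem and the converse of Fan and Pall. When the imaginary part has rank one, we determine all Ritz values and all compressions of $A$. The same is done for real matrices, and for the finite dimensional compressions of the Volterra operator.
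\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex $n\times n$ matrix, and let $1\le k\le n$. A $k\times k$ matrix $B$ is \emph{imbeddable} in $A$ if $B=U^*AU$ for an isometry $U:\C^k\to\C^n$. Equivalently, $B$ is a principal submatrix of a matrix unitarily similar to $A$. We call the list of eigenvalues of such a $B$ a \emph{Ritz list} of $A$.

Suppose first that $A$ is Hermitian, with spectrum $\lambda=(\lambda_1,\dots,\lambda_n)$, and write $N_\lambda(t)$ for the number of $\lambda_j$ less than $t$. By Cauchy's interlacing theorem and its converse, due to Fan and Pall \cite{FP}, a real list $\mu=(\mu_1,\dots,\mu_k)$ is a Ritz list of $A$ if and only if
\begin{equation}\label{interlace}
N_\mu(t)\le N_\lambda(t)\le N_\mu(t)+n-k
\end{equation}
for real $t$. For unrestricted matrices and $k<n$, there is no relation at all between the two spectra \cite{FL}. Our aim is to find the exact relation when $A$ is \emph{dissipative}, meaning that $\im A=(A-A^*)/2i$ is positive semidefinite.

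Fan proved an interlacing theorem for the eigenvalues of $A^{-1}A^*$ when $\im A$ is definite, and Thompson \cite{T} characterized the relations among these. (See also \cite{WCKQ}.) Here we are concerned with the eigenvalues of $A$ itself. They lie in the closed upper half-plane $\HH$. For a list $\lambda$ in $\HH$, put
\begin{equation}\label{count}
N_\lambda(t)=\frac1\pi\sum_j\arg(\lambda_j-t),
\end{equation}
with arguments taken in $[0,\pi]$. For a real list this is the counting function above. We say that $\mu$ \emph{interlaces} $\lambda$, and write $\mu\prec\lambda$, if (\ref{interlace}) holds at every real $t$ which is not an entry of either list.

\begin{thm}\label{main}
Let $\lambda$ and $\mu$ be lists in $\HH$ of lengths $n$ and $k$, with $k\le n$. The following are equivalent.
\begin{enumerate}
\item Some dissipative matrix with spectrum $\lambda$ has a principal submatrix with spectrum $\mu$.
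\item $\mu\prec\lambda$.
\item Whenever $A$ and $B$ are dissipative matrices with spectra $\lambda$ and $\mu$, and their imaginary parts have rank at most one, $B$ is imbeddable in $A$.
\end{enumerate}
If both lists are symmetric about the imaginary axis, the equivalence remains true when the matrices are required to be $i$ times real matrices, and the imbedding is required to be real.
\end{thm}

The last sentence covers real matrices with positive semidefinite symmetric part. Every matrix becomes dissipative after a rotation and a translation, so the theorem also restricts the Ritz lists of an arbitrary matrix. It gives all the restrictions that follow from the spectrum and from one half-plane containing the numerical range.

The determination of the Ritz lists of a \emph{fixed} non-Hermitian matrix is the inverse field of values problem of Carden and Embree \cite{CE}, which comes from the study of Arnoldi's method. They give necessary conditions in general, and analyze the Jordan block of size three. For normal matrices the case $k=n-1$ is due to Malamud \cite{Ma}, and there are further results in \cite{CH} and \cite{DW}. Krylov subspaces are considered in \cite{Me}. Theorem \ref{main} solves the problem, for all $n$ and $k$, for every matrix whose imaginary part has rank one: if $A$ is such a matrix, with its sign chosen to make it dissipative, then its Ritz lists are the lists in $\HH$ which interlace its spectrum. We know of no earlier explicit solution, in all dimensions, for a class of nonnormal matrices.

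The best known operator of this type is the Volterra operator $Vf(s)=\int_0^sf$ on $L^2[0,1]$, whose real part has rank one. Its numerical range is classical (see \cite{H}); this is the case $k=1$ of the following.

\begin{thm}\label{volterra}
A $k\times k$ matrix $B$ with eigenvalues $\mu_1,\dots,\mu_k$ is imbeddable in $V$ if and only if $B+B^*$ is positive semidefinite of rank at most one, and
\begin{equation}\label{Vcond}
\sum_{j=1}^k|\arg(1+it\mu_j)|\le\frac{|t|}2
\end{equation}
for all real $t$ at which the left side is defined. Here $|\arg|$ takes values in $[0,\pi]$. If $B$ is real, the imbedding may be taken real. The Ritz lists of $V$ are the lists in the closed right half-plane which satisfy (\ref{Vcond}).
\end{thm}

The necessity of (\ref{interlace}) is elementary, and can also be extracted from Fan's theorem. Its sufficiency for $k=n-1$ is in substance Darlington's realization of a positive real function with a single resistor (see \cite{AV}). The difficulty lies in higher codimension. For Hermitian matrices one inserts intermediate spectra by hand, but here one would have to fit a sum of a prescribed number of arctangents between two given functions. We avoid this by gluing the spaces of $A$ and $B$ along their imaginary parts. The three Hermitian forms to be matched then become two, and a theorem of Li and Sze \cite{LS} on isotropic subspaces applies.

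The gluing works in any rank. It gives a simultaneous version of the Fan--Pall theorem (Theorem \ref{pairs}), which decides when one Hermitian linear system is an orthogonal projection of another. The corresponding question for oblique projections was posed in \cite{VV} and studied in \cite{GV}. For a fixed matrix whose imaginary part has rank greater than one, we obtain only a reduction of the imbedding problem (Corollary \ref{anyrank}), and we do not describe the Ritz lists.

The paper is arranged as follows. Section \ref{prelim} recalls two facts about Hermitian forms. In Section \ref{counting} we study $N_\lambda$ and prove that interlacing is necessary. The gluing is carried out in Section \ref{glue}, and Section \ref{real} treats real matrices. In Section \ref{sections} we approximate $V$ by finite sections. The two theorems above are deduced in Section \ref{last}, together with some consequences.

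\section{Preliminaries}\label{prelim}

\subsection{Notation}
Lists are unordered and may have repeated entries. The spectrum of a matrix is the list of its eigenvalues, with algebraic multiplicities. For a list $\lambda$ put $\chi_\lambda(z)=\prod_j(\lambda_j-z)$. If $\lambda$ lies in $\HH$, formula (\ref{count}) defines $N_\lambda(z)$ for every $z$ with $\im z\le0$ which is not an entry of $\lambda$. This function is continuous, and nondecreasing along $\R$.

For a Hermitian matrix or form $Q$, we write $n_+(Q)$ and $n_-(Q)$ for the numbers of positive and negative eigenvalues, and $n_{\ge}(Q)$ for the number of nonnegative eigenvalues.

We write $\LL_n$ for the set of dissipative $n\times n$ matrices whose imaginary part has rank at most one. Its elements have the form $H+i\xi\xi^*$, with $H$ Hermitian and $\xi\in\C^n$. A $k\times k$ matrix imbeddable in an element of $\LL_n$ belongs to $\LL_k$.

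\subsection{Hermitian Forms}

\begin{lemma}\label{perp}
Let $Q$ be a nondegenerate Hermitian form on a finite dimensional space, $X$ a subspace, and $X^\perp$ its orthogonal for $Q$. Then
\[
n_\ge(Q|_X)=n_+(Q)-n_+(Q|_{X^\perp}).
\]
\end{lemma}

\begin{proof}
The space $Z=X\cap X^\perp$ is the radical of $Q$ on both $X$ and $X^\perp$, and $Z^\perp/Z$ is the orthogonal sum of $X/Z$ and $X^\perp/Z$. Since $Z$ is totally isotropic, the positive index of $Z^\perp/Z$ is $n_+(Q)-\dim Z$. Finally, $n_\ge(Q|_X)=n_+(Q|_X)+\dim Z$.
\end{proof}

The following is Theorem 3.1 of \cite{LS}. It is a sharp form of the convexity of higher rank numerical ranges, for which see also \cite{W}.

\begin{prop}[Li--Sze]\label{LiSze}
Let $Q$ and $G$ be Hermitian forms on a finite dimensional complex space. The greatest dimension of a subspace on which both vanish identically is the minimum of $n_\ge(aQ+bG)$ over $(a,b)\in\R^2\setminus\{0\}$.
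\end{prop}

The condition $n_\ge(aQ+bG)\ge k$ is closed in $(a,b)$. To obtain such a subspace of dimension $k$, it is therefore enough that $n_\ge(\pm(Q-tG))\ge k$ for both signs and all but finitely many real $t$.

\section{The Counting Function}\label{counting}

\subsection{Schur Complements}

\begin{prop}\label{necessary}
Let $A$ be dissipative with spectrum $\lambda$, and let $\mu$ be a Ritz list of $A$ of length $k$. Then $\mu\prec\lambda$. If $k<n$, then moreover
\begin{equation}\label{strict}
0<N_\lambda(z)-N_\mu(z)<n-k\qquad\text{for }\im z<0.
\end{equation}
\end{prop}

\begin{proof}
The case $k=n$ is trivial. Otherwise we may assume that
\[
A=\begin{pmatrix}B&A_{12}\\A_{21}&A_{22}\end{pmatrix},
\]
where $B$ has spectrum $\mu$. The matrix $B$ is dissipative, so $\mu$ lies in $\HH$. For $\im z<0$, let $S(z)$ be the Schur complement of $B-z$ in $A-z$. Given $x\ne0$, put $y=(-(B-z)^{-1}A_{12}x,\,x)$. Then $x^*S(z)x=y^*(A-z)y$ has positive imaginary part. Hence the eigenvalues of $S(z)$ have arguments in $(0,\pi)$, and the sum $\sigma(z)$ of these arguments is continuous.

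Since $\chi_\lambda(z)=\chi_\mu(z)\det S(z)$, the function $\pi N_\lambda-\pi N_\mu-\sigma$ takes values in $2\pi\mathbb Z$, and so is constant. As $z\to-i\infty$, each argument occurring in it tends to $\pi/2$. Thus the constant is $0$. This proves (\ref{strict}), and (\ref{interlace}) follows by letting $z$ tend to $t$.
\end{proof}

\subsection{Imaginary Part of Rank One}

\begin{lemma}\label{arctan}
Let $A=H+i\xi\xi^*\in\LL_n$ have spectrum $\lambda$, and suppose that $t\in\R$ is not an eigenvalue of $H$. Then $t$ is not an entry of $\lambda$, and
\[
N_\lambda(t)=n_-(H-t)+\frac1\pi\arctan\big(\xi^*(H-t)^{-1}\xi\big).
\]
\end{lemma}

\begin{proof}
For $0\le s\le1$ we have
\[
\det(H+is\xi\xi^*-t)=\det(H-t)\big(1+is\,\xi^*(H-t)^{-1}\xi\big)\ne0.
\]
Replace $\xi$ by $\sqrt s\,\xi$ in the asserted formula. Both sides are then continuous in $s$, they are congruent modulo $2$, and they agree at $s=0$.
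\end{proof}

\subsection{Matrices}

\begin{defn}
For a list $\lambda$ in $\HH$, put $\xi_j=\sqrt{\im\lambda_j}$ and
\[
L(\lambda)=\begin{pmatrix}
\lambda_1&2i\xi_1\xi_2&\cdots&2i\xi_1\xi_n\\
&\lambda_2&\cdots&2i\xi_2\xi_n\\
&&\ddots&\vdots\\
&&&\lambda_n
\end{pmatrix}.
\]
\end{defn}

Thus $\im L(\lambda)=\xi\xi^*$, and $L(\lambda)\in\LL_n$. This is the triangular model of Liv\v sic \cite{L}, to whom the next lemma is due.

\begin{lemma}\label{model}
Every $A\in\LL_n$ with spectrum $\lambda$ is unitarily similar to $L(\lambda)$.
\end{lemma}

\begin{proof}
By Schur's theorem we may take $A$ upper triangular with diagonal $\lambda$. Write $\im A=\xi\xi^*$. After conjugating by a diagonal unitary matrix, the entries of $\xi$ are nonnegative. Now compare entries in $A-A^*=2i\xi\xi^*$.
\end{proof}

\section{Imbedding of Pairs}\label{glue}

Fix $d\ge0$. In this section $H$ and $K$ are Hermitian matrices of sizes $n$ and $k\le n$, and $\xi:\C^d\to\C^n$ and $\zeta:\C^d\to\C^k$ are linear maps. We call $t\in\R$ \emph{regular} if it is an eigenvalue of neither $H$ nor $K$.

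\subsection{The Glued Space}

\begin{defn}
Put
\[
X=\{(x,y)\in\C^n\oplus\C^k\mid\xi^*x=\zeta^*y\},
\]
and define Hermitian forms on $X$ by
\[
Q(x,y)=x^*Hx-y^*Ky,\qquad G(x,y)=x^*x-y^*y.
\]
For regular $t$, put
\[
M(t)=\xi^*(H-t)^{-1}\xi,\qquad M_0(t)=\zeta^*(K-t)^{-1}\zeta,\qquad D(t)=M(t)-M_0(t).
\]
\end{defn}

\begin{lemma}\label{inertia}
For regular $t$ and either sign, we have
\[
n_\ge\big(\pm(Q-tG)\big)=k+n_\pm(H-t)-n_\pm(K-t)-n_\pm(D(t)).
\]
\end{lemma}

\begin{proof}
The form $Q-tG$ is the restriction to $X$ of the nondegenerate form $(H-t)\oplus(t-K)$ on $\C^n\oplus\C^k$. The indices of the latter are $k+n_\pm(H-t)-n_\pm(K-t)$. The orthogonal of $X$ is the image of the map
\[
a\mapsto\big((H-t)^{-1}\xi a,\ (K-t)^{-1}\zeta a\big),\qquad a\in\C^d,
\]
and the form pulls back under this map to $a^*D(t)a$. Pulling back by a surjection does not change $n_\pm$. Now apply Lemma \ref{perp} to the form and to its negative.
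\end{proof}

\subsection{The Criterion}

\begin{thm}\label{pairs}
The following are equivalent.
\begin{enumerate}
\item There is an isometry $U:\C^k\to\C^n$ with $U^*HU=K$ and $U^*\xi=\zeta$.
\item For each Hermitian $d\times d$ matrix $C$, the spectrum of $K+\zeta C\zeta^*$ interlaces that of $H+\xi C\xi^*$.
\item For each regular $t$ and both signs,
\begin{equation}\label{criterion}
n_\pm(D(t))\le n_\pm(H-t)-n_\pm(K-t).
\end{equation}
\end{enumerate}
\end{thm}

For $d=0$ this is the theorem of Fan and Pall. In general it says that if there is an imbedding for each $C$ separately, then one imbedding serves for all $C$.

\begin{proof}
The first statement implies the second by Cauchy's theorem.

Assume the second, and let $t$ be regular. Let $S$ be an invertible Hermitian $d\times d$ matrix, and put $C=-S^{-1}$. Computing the inertia of $\left(\begin{smallmatrix}H-t&\xi\\\xi^*&S\end{smallmatrix}\right)$ from each of its two Schur complements gives
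\[
n_\pm(H-t)+n_\pm(S-M(t))=n_\pm(S)+n_\pm(H+\xi C\xi^*-t).
\]
There is a similar identity for $K$ and $\zeta$. By interlacing,
\[
n_\pm(K+\zeta C\zeta^*-t)\le n_\pm(H+\xi C\xi^*-t).
\]
Subtracting the two identities, we find
\[
n_\pm(S-M_0(t))-n_\pm(S-M(t))\le n_\pm(H-t)-n_\pm(K-t).
\]
Take $S=M(t)\mp\eps$, which is invertible for small $\eps>0$. Then $n_\pm(S-M(t))=0$, and $n_\pm(S-M_0(t))=n_\pm(D(t)\mp\eps)=n_\pm(D(t))$. This proves (\ref{criterion}).

Finally, assume (\ref{criterion}). By Lemma \ref{inertia} and Proposition \ref{LiSze}, there is a $k$-dimensional subspace $Y\subseteq X$ on which $Q$ and $G$ vanish. For $(x,y)\in Y$ we have $\|x\|=\|y\|$. Therefore $Y$ projects isomorphically onto $\C^k$, and $Y=\{(Uy,y)\}$ for an isometry $U$. The vanishing of $Q$ gives $U^*HU=K$, and the inclusion $Y\subseteq X$ gives $\xi^*U=\zeta^*$.
\end{proof}

\begin{cor}\label{anyrank}
Let $A=H+i\xi J\xi^*$, with $J$ a Hermitian $d\times d$ matrix. A matrix $B$ with real part $K$ is imbeddable in $A$ if and only if (\ref{criterion}) holds for some $\zeta$ with $\zeta J\zeta^*=\im B$.
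\end{cor}

\begin{proof}
If $B=U^*AU$, take $\zeta=U^*\xi$. Conversely, the isometry of Theorem \ref{pairs} satisfies $U^*AU=K+i\zeta J\zeta^*=B$.
\end{proof}

When $A$ is dissipative one may take $J=1$. Then $\zeta$, if it exists, is determined by $B$ up to a $d\times d$ unitary matrix. For $d=1$ this ambiguity does not affect $D(t)$.

\subsection{The Case $d=1$}

Suppose now that $d=1$. Let $\lambda$ and $\mu$ be the spectra of $A=H+i\xi\xi^*$ and $B=K+i\zeta\zeta^*$. For regular $t$, put $e(t)=n_-(H-t)-n_-(K-t)$.

\begin{lemma}\label{round}
Let $t$ be regular and $r\ge0$ an integer. Then $0\le N_\lambda(t)-N_\mu(t)\le r$ if and only if
\[
n_-(D(t))\le e(t)\quad\text{and}\quad n_+(D(t))\le r-e(t).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{arctan}, $N_\lambda(t)-N_\mu(t)=e(t)+\delta$, where $|\delta|<1$ and $\delta$ has the sign of the real number $D(t)$. Since $e(t)$ is an integer, the lemma follows.
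\end{proof}

\begin{prop}\label{rankone}
Let $A\in\LL_n$ and $B\in\LL_k$ have spectra $\lambda$ and $\mu$. If $\mu\prec\lambda$, then $B$ is imbeddable in $A$.
\end{prop}

\begin{proof}
We have $n_+(H-t)-n_+(K-t)=n-k-e(t)$. So Lemma \ref{round} with $r=n-k$ gives (\ref{criterion}), and Corollary \ref{anyrank} applies.
\end{proof}

\section{Real Matrices}\label{real}

\subsection{Real Models}

\begin{defn}
For a list $\lambda$ in $\HH$, let $\lambda^\sharp$ be the list of the numbers $-\overline{\lambda_j}$. Call $\lambda$ symmetric if $\lambda^\sharp=\lambda$. Write $\LL_n^\R$ for the set of elements of $\LL_n$ of the form $iR$ with $R$ real.
\end{defn}

Elements of $\LL_n^\R$ have symmetric spectra. Since $N_{\lambda^\sharp}(t)=n-N_\lambda(-t)$, the relation $\mu\prec\lambda$ implies $\mu^\sharp\prec\lambda^\sharp$.

\begin{lemma}\label{realmodel}
Each symmetric list of length $n$ is the spectrum of an element of $\LL_n^\R$, which is unique up to real orthogonal similarity.
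\end{lemma}

\begin{proof}
We need a real $R$ with spectrum $-i\lambda$. To a real eigenvalue $a\ge0$ attach the block $(a)$, and to a pair $a\pm ib$ the block $\left(\begin{smallmatrix}2a&-c\\c&0\end{smallmatrix}\right)$ with $c^2=a^2+b^2$. The symmetric part of the $j$th block has the form $\xi_j\xi_j^T$. Let $R$ be block upper triangular, with these blocks on the diagonal and $2\xi_j\xi_l^T$ in position $(j,l)$ for $j<l$. Then $iR\in\LL_n^\R$.

If $R'$ is another solution, Lemma \ref{model} gives a unitary $U$ which intertwines $R$ with $R'$, and hence $R^T$ with $R'^T$. The entrywise real and imaginary parts of $U$ do the same, and some real linear combination $S$ of them is invertible. Then $S^TS$ commutes with $R$, so the orthogonal matrix $S(S^TS)^{-1/2}$ intertwines $R$ with $R'$.
\end{proof}

\subsection{Hyperplanes}

The next proof is the spectral factorization familiar from network synthesis \cite{AV}.

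\begin{lemma}\label{hyperplane}
Let $A\in\LL_n^\R$ have spectrum $\lambda$, and let $\nu\prec\lambda$ be symmetric of length $n-1$. Then $\nu$ is the spectrum of the compression of $A$ to a hyperplane with a real normal vector.
\end{lemma}

\begin{proof}
Suppose first that $\lambda$ has no real entry. Write $A=iR$ and $R+R^T=2\xi\xi^T$ with $\xi$ real. The zeros of $p(s)=\det(s+R)$ lie in $\re s<0$. For $u\in\C^n$ put
\[
m_u(s)=u^*(s+R)^{-1}u,\qquad f_u(s)=\xi^T\adj(s+R)\,u.
\]
With $y=(s+R)^{-1}u$ we have $m_u(s)=y^*(\bar s+R^T)y$. Hence
\begin{equation}\label{factor}
\re m_u(s)=|f_u(s)|^2/|p(s)|^2\qquad\text{for }s\in i\R.
\end{equation}
The function $m_u$ is holomorphic on $\re s\ge0$ and vanishes at infinity, so it is determined by (\ref{factor}). Moreover $s\,m_u(s)\to\|u\|^2$ as $s\to\infty$. It follows that $u\mapsto f_u$ is injective. It is therefore an isomorphism onto the polynomials of degree less than $n$, under which real vectors correspond to real polynomials.

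For a unit vector $u$, Cramer's rule gives $p(s)m_u(s)=\det(s+R_u)$, where $R_u$ is the compression of $R$ to $u^\perp$. By Proposition \ref{rankone} we may choose $u$ so that $iR_u$ has spectrum $\nu$. As $\nu$ is symmetric, $m_u$ has real coefficients. By (\ref{factor}), $|f_u(i\omega)|$ is then an even function of $\omega\in\R$.

Reflecting zeros in the imaginary axis, we obtain a polynomial $g$ with positive leading coefficient, with no zeros in $\re s>0$, and with $|g|=|f_u|$ on $i\R$. These properties determine $g$, and they are shared by $\overline{g(\bar s)}$. So $g$ is real, and $g=f_v$ for a real vector $v$. By (\ref{factor}) we have $m_v=m_u$. Thus $v$ is a unit vector, and $iR_v$ has spectrum $\nu$.

In general, $\nu$ is a Ritz list of $A$ by Proposition \ref{rankone}. Applying Proposition \ref{necessary} to $A+i\eps$ gives $\nu+i\eps\prec\lambda+i\eps$ for $\eps>0$. By Lemma \ref{realmodel} and the case just treated, there is $A_\eps\in\LL_n^\R$ with spectrum $\lambda+i\eps$ whose leading submatrix of size $n-1$ has spectrum $\nu+i\eps$. The $A_\eps$ remain bounded as $\eps\to0$, by Lemma \ref{model}. A limit point has the required submatrix, and it is orthogonally similar to $A$ by Lemma \ref{realmodel}.
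\end{proof}

\subsection{Averaging}

\begin{lemma}\label{average}
Let $\nu$ and $\nu'$ be lists of length $n-1$ which interlace $\lambda$. Define $\rho$ by $\chi_\rho=\frac12(\chi_\nu+\chi_{\nu'})$. Then $\rho$ lies in $\HH$, and $N_\rho(t)$ lies between $N_\nu(t)$ and $N_{\nu'}(t)$ wherever all three are defined.
\end{lemma}

\begin{proof}
By Proposition \ref{rankone}, $\nu$ and $\nu'$ are Ritz lists of $L(\lambda)$. Let $\im z<0$. By (\ref{strict}), $\chi_\nu(z)/\chi_\lambda(z)$ lies in the open lower half-plane, and its principal argument is $\pi(N_\nu(z)-N_\lambda(z))$. The same holds for $\nu'$. The average $\chi_\rho(z)/\chi_\lambda(z)$ is therefore nonzero, and its principal argument lies between these two. In particular $\rho$ lies in $\HH$.

The function $\pi(N_\rho-N_\lambda)$ is a continuous argument of $\chi_\rho/\chi_\lambda$ which tends to $-\pi/2$ as $z\to-i\infty$. Hence it is the principal argument. Now let $z$ tend to $t$.
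\end{proof}

\begin{prop}\label{realrankone}
Let $A\in\LL_n^\R$ and $B\in\LL_k^\R$ have spectra $\lambda$ and $\mu$. If $\mu\prec\lambda$, then $B=U^TAU$ for a real isometry $U$.
\end{prop}

\begin{proof}
We use induction on $n-k$. By Proposition \ref{rankone}, $B$ is imbeddable in $A$. If $k=n$, then $\mu=\lambda$ and Lemma \ref{realmodel} applies.

If $k<n$, choose a complex hyperplane containing the range of an imbedding, and let $\nu$ be the spectrum of the compression of $A$ to it. Then $\mu\prec\nu\prec\lambda$ by Proposition \ref{necessary}, and hence also $\mu\prec\nu^\sharp\prec\lambda$. Lemma \ref{average}, with $\nu'=\nu^\sharp$, gives a list $\rho$ with $\mu\prec\rho\prec\lambda$. It is symmetric, because $\overline{\chi_\nu(-\bar z)}=(-1)^{n-1}\chi_{\nu^\sharp}(z)$. By Lemma \ref{hyperplane}, $A$ has a real compression $A'\in\LL_{n-1}^\R$ with spectrum $\rho$. Apply the induction hypothesis to $A'$ and $B$.
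\end{proof}

\section{Sections of the Volterra Operator}\label{sections}

Write $\one$ for the constant function in $L^2[0,1]$. The operator $V$ is compact and quasinilpotent, and $(V+V^*)f=\langle f,\one\rangle\one$. So the compression of $iV$ to an $n$-dimensional subspace belongs to $\LL_n$.

\subsection{The Phase}

\begin{defn}
For a list $\mu$ of length $k$ in the closed right half-plane, put
\[
\phi_\mu(t)=2\sum_j\arg(1+it\mu_j).
\]
The arguments are taken in $[0,\pi]$ for $t\ge0$, and in $[-\pi,0]$ for $t\le0$. We omit the finitely many $t$ at which some $1+it\mu_j$ vanishes.
\end{defn}

Condition (\ref{Vcond}) reads $|\phi_\mu(t)|\le|t|$. Since $1+it\mu_j=t(i\mu_j+1/t)$, we have
\begin{equation}\label{phaseN}
\frac{|\phi_\mu(t)|}{2\pi}=
\begin{cases}
N_{i\mu}(-1/t)&\text{if }t>0,\\
k-N_{i\mu}(-1/t)&\text{if }t<0.
\end{cases}
\end{equation}

\begin{lemma}\label{compare}
Let $\mu$ and $\nu$ be lists in the closed right half-plane, of lengths $k$ and $n$.
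\begin{enumerate}
\item If $i\mu\prec i\nu$, then $|\phi_\mu|\le|\phi_\nu|$.
\item If $|\phi_\mu|\le|\phi_\nu|$ on $[-T,T]$, and $|\phi_\nu(\pm T)|\ge2\pi k$, then $i\mu\prec i\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Interlacing consists of the inequalities $N_{i\mu}(x)\le N_{i\nu}(x)$ and $k-N_{i\mu}(x)\le n-N_{i\nu}(x)$. So the first part follows from (\ref{phaseN}). In the second part, (\ref{phaseN}) gives the first inequality for $x\le-1/T$. For larger $x$ we have $N_{i\nu}(x)\ge N_{i\nu}(-1/T)\ge k\ge N_{i\mu}(x)$. The other inequality follows in the same way, by separating $x\ge1/T$ from $x<1/T$.
\end{proof}

\subsection{Approximation}

Let $E_1\subseteq E_2\subseteq\cdots$ be finite dimensional subspaces of $L^2[0,1]$ with dense union. Write $P_l$ for the orthogonal projection onto $E_l$, and $\phi_l$ for the phase of the spectrum of the compression of $V$ to $E_l$.

\begin{lemma}\label{approx}
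Let $T>0$.
\begin{enumerate}
\item For large $l$, the function $\phi_l$ extends holomorphically from $[-T,T]$ to a neighbourhood of the disc $|t|\le T$, and $\phi_l(t)\to t$ uniformly on this disc.
\item Suppose that $-T<t_0<T$, and that $E_1$ contains the functions $s^je^{-it_0s}$ for $0\le j<m$. Then for large $l$, the function $\phi_l(t)-t$ vanishes to order at least $m$ at $t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $V_l=P_lVP_l$ and $f_t(s)=e^{-its}$. Then $(1+itV)f_t=\one$ for all $t\in\C$. Since $V$ is compact, $V_l\to V$ in norm. Since $V$ is quasinilpotent, $1+itV_l$ is invertible throughout the disc for large $l$, and its inverse tends uniformly to $(1+itV)^{-1}$.

The operator $V_l+V_l^*$ is $f\mapsto\langle f,P_l\one\rangle P_l\one$. So Liv\v sic's characteristic function is
\[
\Theta_l(t)=\frac{\det(1-itV_l^*)}{\det(1+itV_l)}
=1-it\big\langle(1+itV_l)^{-1}P_l\one,\,P_l\one\big\rangle.
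\]
It tends uniformly to $1-it\langle f_t,\one\rangle=e^{-it}$. On $[-T,T]$ the phase $\phi_l$ is continuous, vanishes at $0$, and satisfies $e^{-i\phi_l}=\Theta_l$. Hence for large $l$,
\[
\phi_l(t)-t=i\Log\big(e^{it}\Theta_l(t)\big).
\]
This proves the first part.

For the second, fix a large $l$. Taylor's formula gives $f_t-P_lf_t=O(|t-t_0|^m)$. Applying $P_l$ to the equation for $f_t$, we get $(1+itV_l)P_lf_t=P_l\one+O(|t-t_0|^m)$. Therefore
\[
\Theta_l(t)=1-it\langle P_lf_t,\one\rangle+O(|t-t_0|^m)=e^{-it}+O(|t-t_0|^m).\qedhere
\]
\end{proof}

The second part allows us to treat the lists for which equality is attained in (\ref{Vcond}).

\begin{prop}\label{finite}
Let $\mu$ be a list in the closed right half-plane satisfying (\ref{Vcond}). There is a finite dimensional subspace $E\subset L^2[0,1]$, stable under complex conjugation, such that $i\mu$ interlaces the spectrum of the compression of $iV$ to $E$.
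\end{prop}

\begin{proof}
Put $T=2\pi k+1$, and cut $[-T,T]$ at the points where $\phi_\mu$ is undefined. The terms of $\phi_\mu$ with $\re\mu_j>0$ are bounded and real analytic on $\R$, and the others are constant on each piece. So on each piece, $t-\phi_\mu(t)$ agrees with a real analytic function on $\R$ which is not identically zero. Such a function has finitely many zeros in $[-T,T]$, each of finite order. Hence there is a nonzero polynomial $q$, with all its roots in $[-T,T]$, such that
\[
|q(t)|\le|t-\phi_\mu(t)|=|t|-|\phi_\mu(t)|\qquad\text{on }[-T,T].
\]

Let $E_l$ be spanned by the polynomials of degree at most $l$, together with the functions $s^je^{\pm it_0s}$ for which $q(t_0)=0$ and $0\le j<\deg q$. Apply Lemma \ref{approx} on the disc of radius $2T$. For large $l$, the quotient $(\phi_l(t)-t)/q(t)$ is holomorphic there, and by the maximum principle it tends uniformly to $0$. Thus for large $l$ we have
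\[
|\phi_l(t)|\ge|t|-|q(t)|\ge|\phi_\mu(t)|\qquad\text{on }[-T,T],
\]
and also $|\phi_l(\pm T)|\ge T-1=2\pi k$. By Lemma \ref{compare} we may take $E=E_l$.
\end{proof}

\section{The Interlacing Theorems}\label{last}

\subsection{Dissipative Matrices}

\begin{proof}[Proof of Theorem \ref{main}]
The first statement implies the second by Proposition \ref{necessary}, and the second implies the third by Proposition \ref{rankone}. The third, applied to $L(\lambda)$ and $L(\mu)$, implies the first. In the real case, use Proposition \ref{realrankone} and the matrices of Lemma \ref{realmodel}.
\end{proof}

{\bf Example:} The matrix $A=L(i,i,i)$ has a single Jordan block, and its numerical range contains $is$ for $0\le s\le3$. Let us ask when $is$, with $s>0$, is a double Ritz value. Condition (\ref{interlace}) becomes $|3\arctan t-2\arctan(t/s)|\le\pi/2$, which says that
\[
\re\big((1+it)^3(s-it)^2\big)=s^2+(6s-3s^2-1)t^2+(3-2s)t^4\ge0
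\]
for all real $t$. The discriminant of this quadratic in $t^2$ is $(s-1)^3(9s-1)$. Its middle coefficient is negative for $s<\frac19$, and positive for $1\le s\le\frac32$. So $(is,is)$ is a Ritz list exactly when $\frac19\le s\le\frac32$.

\bigskip

One may also prescribe all the leading submatrices at once.

\begin{cor}
For $1\le j\le n$, let $\lambda^{(j)}$ be a list in $\HH$ of length $j$. These lists are the spectra of the leading principal submatrices of one dissipative matrix if and only if $\lambda^{(1)}\prec\lambda^{(2)}\prec\cdots\prec\lambda^{(n)}$.
\end{cor}

\begin{proof}
Necessity is Proposition \ref{necessary}. For sufficiency, imbed each $L(\lambda^{(j)})$ in the next, and choose an orthonormal basis adapted to the resulting flag.
\end{proof}

The same gluing gives the dissipative form of Weyl's inequalities for a positive perturbation, with their converse.

\begin{prop}
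Let $\lambda$ and $\mu$ be lists in $\HH$ of length $n$, and let $r\ge1$. There are a dissipative $A$ with spectrum $\lambda$ and a positive semidefinite $P$ of rank at most $r$, such that $A+P$ has spectrum $\mu$, if and only if
\[
N_\mu(t)\le N_\lambda(t)\le N_\mu(t)+r
\]
at every real $t$ which is not an entry of either list.
\end{prop}

\begin{proof}
For necessity it is enough to treat $P=ww^*$ with $w\ne0$, and then iterate. For $\im z<0$, the quotient $\chi_\mu(z)/\chi_\lambda(z)=1+w^*(A-z)^{-1}w$ lies in the open lower half-plane. Letting $z\to-i\infty$ shows that $\pi(N_\mu-N_\lambda)$ is its principal argument. So $0<N_\lambda(z)-N_\mu(z)<1$, and we let $z$ tend to $t$.

For sufficiency, use the notation of Section \ref{glue} with $A=L(\lambda)$, $B=L(\mu)$ and $k=n$. On $X\oplus\C^r$ consider the forms
\[
Q'(x,y,a)=Q(x,y)+a^*a,\qquad G'(x,y,a)=G(x,y).
\]
By Lemma \ref{inertia}, for regular $t$ we have
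\[
\begin{split}
n_\ge(Q'-tG')&=n+r-e(t)-n_+(D(t)),\\
n_\ge(tG'-Q')&=n+e(t)-n_-(D(t)).
\end{split}
\]
Both are at least $n$, by Lemma \ref{round}. Hence $Q'$ and $G'$ vanish on a subspace $Y$ of dimension $n$. If $(x,0,a)\in Y$, then $x=0$, and so $a=0$. Thus $Y=\{(Uy,y,Wy)\}$ with $U$ unitary, and $B=U^*AU+W^*W$. Take $P=UW^*WU^*$.
\end{proof}

\subsection{The Volterra Operator}

\begin{proof}[Proof of Theorem \ref{volterra}]
Suppose that $B$ is the compression of $V$ to a subspace $E_1$. Then $iB\in\LL_k$. Extend $E_1$ to a sequence as in Lemma \ref{approx}. By Proposition \ref{necessary} and Lemma \ref{compare} we have $|\phi_\mu(t)|\le|\phi_l(t)|$, and the right side tends to $|t|$. This is (\ref{Vcond}).

Conversely, suppose that $iB\in\LL_k$ and that (\ref{Vcond}) holds. Let $E$ be as in Proposition \ref{finite}. By Proposition \ref{rankone}, $iB$ is imbeddable in the compression of $iV$ to $E$. In a real orthonormal basis of $E$ this compression is $i$ times a real matrix, so Proposition \ref{realrankone} applies when $B$ is real. The statement on Ritz lists follows by taking $B=-iL(i\mu)$.
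\end{proof}

The real case describes all the relations between the Gram matrix of the velocity of a path and its iterated integrals of second order.

\begin{cor}
Let $\Gamma$ and $\eta$ be real $k\times k$ matrices, with $\Gamma$ symmetric and positive definite. There is an absolutely continuous path $\gamma:[0,1]\to\R^k$ with $\gamma(0)=0$ and
\[
\int_0^1\dot\gamma\,\dot\gamma^T\,ds=\Gamma,\qquad\int_0^1\dot\gamma\,\gamma^T\,ds=\eta
\]
if and only if $\eta+\eta^T$ is positive semidefinite of rank at most one, and the eigenvalues of $\Gamma^{-1}\eta$ satisfy (\ref{Vcond}).
\end{cor}

\begin{proof}
The two equations say that the components of $\Gamma^{-1/2}\dot\gamma$ are orthonormal, and that the compression of $V$ to their span has matrix $\Gamma^{-1/2}\eta\,\Gamma^{-1/2}$. Apply Theorem \ref{volterra}.
\end{proof}

{\bf Remark:} For a closed path $\eta$ is skew-symmetric. If the nonzero eigenvalues of $\Gamma^{-1}\eta$ are $\pm i\sigma_j$, with $\sigma_1\ge\sigma_2\ge\cdots>0$, then (\ref{Vcond}) reduces to the Wirtinger inequalities $\sigma_j\le1/(2\pi j)$.

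\end{document}
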